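\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\ii}{\sqrt{-1}}
\newcommand{\bb}{\mathfrak{b}}
\DeclareMathOperator{\scal}{scal}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title{Scalar curvatures of metric connections\\ and a short proof of the Fu--Zhou identities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
J. Fu and X. Zhou expressed the two Hermitian scalar curvatures of every Gauduchon connection on an almost Hermitian manifold through the Riemannian scalar curvature and the Gray--Hervella components. We give a short, self-contained proof of their identities. The ordinary scalar curvature is computed once, as a quadratic polynomial on a plane of metric connections. Its restriction to the Gauduchon line is the second identity. Its value at the $J$-conjugate of the Levi-Civita connection, together with the trace of the connection form, gives the first.
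\end{abstract}

\section{Introduction}

A K\"ahler manifold has essentially one scalar curvature. Once $J$ fails to be parallel, the natural Hermitian connections differ from the Levi-Civita connection, and the curvature of each has two traces. P. Gauduchon \cite{Gau1} compared these traces with the Riemannian scalar curvature for the Chern connection of a Hermitian manifold; see also \cite{LY,WY,Ang}. M. Lejmi and M. Upmeier \cite{LeU} removed the integrability assumption. J. Fu and X. Zhou \cite{FZ} then treated all the canonical Hermitian connections.

Our aim is a simpler proof of the theorem of Fu and Zhou, whose notation we keep. Let $(M,J,h)$ be an almost Hermitian manifold, with $h=\langle\,,\rangle$, Levi-Civita connection $\nabla$, Riemannian scalar curvature $s$ and fundamental form $F=\langle J\cdot,\cdot\rangle$. The canonical connections of Gauduchon \cite{Gau2} are given, for $t\in\mathbb R$, by
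\begin{equation}\label{Dt}
\langle D^t_XY,Z\rangle=\langle\nabla_XY,Z\rangle-\frac12\langle J(\nabla_XJ)Y,Z\rangle+\frac t4\,[G(Y,Z,X)-G(Z,Y,X)],
\end{equation}
where $G(Y,Z,X)=\langle(\nabla_{JY}J)Z+J(\nabla_YJ)Z,X\rangle$. The curvature tensor of a connection $D$ is
$$K(X,Y,Z,W)=\langle D_ZD_WY-D_WD_ZY-D_{[Z,W]}Y,X\rangle .$$
It is written $R$ for $\nabla$ and $K^t$ for $D^t$. In a unitary frame $\{u_i\}$, the two Hermitian scalar curvatures are
$$s_1(t)=K^t(u_{\bar i},u_i,u_j,u_{\bar j}),\qquad s_2(t)=K^t(u_{\bar i},u_j,u_i,u_{\bar j}).$$

\begin{thm}\label{main}\textup{(=Theorem \ref{final}; Fu--Zhou \cite[Theorem 1.1]{FZ}.)}
On every almost Hermitian manifold of real dimension $2n\geq4$, and for every $t\in\mathbb R$,
\begin{align}
s_1(t)={}&\frac s2-\frac5{12}|(dF)^-|^2+\frac1{16}|N^0|^2+\frac14|(dF)_0^+|^2\notag\\
&+\Big[\frac1{4(n-1)}+\frac{t-1}2\Big]|\alpha_F|^2+\frac{t-2}2\,\delta\alpha_F,\label{s1}\\
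s_2(t)={}&\frac s2-\frac1{12}|(dF)^-|^2+\frac1{32}|N^0|^2-\frac{t^2-2t}4|(dF)_0^+|^2\notag\\
&-\Big[\frac{t^2-2t}{4(n-1)}+\frac{(t+1)^2}8\Big]|\alpha_F|^2-\frac{t+1}2\,\delta\alpha_F.\label{s2}
\end{align}
\end{thm}

The tensors $(dF)^-$, $N^0$, $(dF)_0^+$ and $\alpha_F$ represent the four Gray--Hervella components of $\nabla F$ \cite{GrH,Gau2}. Their definitions are recalled in section 2.

The proof in \cite{FZ} has three stages. The $J$-scalar curvature $s_J=R(Je_A,Je_B,e_A,e_B)$ is compared with $s$ through the Bochner--Weitzenb\"ock formula and the Weyl tensor. Next, $s_1(0)$ and $s_2(0)$ are computed. Finally, the components of $K^t$ are expressed through the Chern torsion and its covariant derivatives, and are contracted. The proof in \cite{LeU} covers $t=1$, and uses the Bianchi identity with torsion.

The proof below rests on the observation that $2s_2(t)$ and $s_J$ are values of one quadratic polynomial. Indeed, they are the \emph{ordinary} scalar curvatures of $D^t$ and of $J^{-1}\circ\nabla\circ J$, and all these connections lie in one plane through $\nabla$. A single contraction therefore gives both \eqref{s2}, for all $t$, and the formula for $s-s_J$. Differentiating the trace of the connection form then gives \eqref{s1}. The Weitzenb\"ock formula, the Weyl tensor, the Chern torsion, the Bianchi identity with torsion and the individual components of $K^t$ do not appear. The tools that remain are classical. We prove each of them, and record their sources in Remarks \ref{credit1} and \ref{credit2}.

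Section 2 writes the norms in Theorem \ref{main} in a unitary frame. Section 3 computes the quadratic polynomial, and section 4 deduces the theorem. Section 5 notes that the identities extend to the whole plane.

Throughout, $i,j,k$ run from $1$ to $n$, the indices $A,B$ run from $1$ to $2n$, and $a,b,c$ run over $1,\dots,n,\bar1,\dots,\bar n$. An index that occurs twice in a term, with or without a bar, is summed. All tensors, including $h$, are extended complex multilinearly.

\section{Components of $\nabla F$ on an almost Hermitian manifold}

In this section, we express the first-order invariants of $(M,J,h)$ through two arrays $P$ and $Q$.

The forms $(dF)^-$ and $(dF)^+$ are the parts of $dF$ of type $(3,0)+(0,3)$ and $(2,1)+(1,2)$, and $(dF)_0^+$ is the primitive part of $(dF)^+$. The Lee form is $\alpha_F=J\delta F=-\delta F\circ J$. The Nijenhuis tensor is
$$N(Y,Z)=[Y,Z]+J[JY,Z]+J[Y,JZ]-[JY,JZ],\qquad N(X,Y,Z)=\langle X,N(Y,Z)\rangle,$$
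and $N^0=N-\bb N$, where $\bb$ is the average over the cyclic permutations of three arguments. Note that $\bb$ is an orthogonal projection. As in \cite{FZ}, the squared norm of a $p$-form is $1/p!$ times the sum of the squares of its orthonormal components, and $N^0$ is normed as a $TM$-valued $2$-form.

Take a local orthonormal frame $\{e_A\}$ with $e_{n+i}=Je_i$, and put $u_i=(e_i-\ii Je_i)/\sqrt2$ and $u_{\bar i}=\overline{u_i}$. Subscripts $a,b,c$ denote components in this frame. Contractions are converted by
\begin{equation}\label{contr}
e_A\otimes e_A=u_i\otimes u_{\bar i}+u_{\bar i}\otimes u_i,\qquad
\phi(u_j,u_{\bar j})=\ii\,\langle\phi,F\rangle\quad\text{for a $2$-form }\phi.
\end{equation}
Since $(\nabla_XF)(Y,Z)=\langle(\nabla_XJ)Y,Z\rangle=\langle\nabla_X(JY),Z\rangle+\langle\nabla_XY,JZ\rangle$, we have
\begin{equation}\label{nF}
(\nabla_XF)(u_j,u_k)=2\ii\,\langle\nabla_Xu_j,u_k\rangle,\qquad(\nabla_XF)(u_j,u_{\bar k})=0.
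\end{equation}
So $\nabla F$ is determined by the arrays
$$P_{ijk}=\langle\nabla_{u_i}u_j,u_k\rangle,\qquad Q_{\bar ijk}=\langle\nabla_{u_{\bar i}}u_j,u_k\rangle,$$
both skew in $j,k$. We write $\|\cdot\|^2$ for the sum of the squared moduli of the entries of an array.

\begin{prop}\label{dict}
We have
\begin{gather}
\alpha_F(u_k)=-2Q_{\bar iik},\qquad
4\|Q\|^2=|(dF)^+|^2=|(dF)_0^+|^2+\frac{|\alpha_F|^2}{n-1},\label{Q}\\
\|P\|^2=\frac1{16}|N^0|^2+\frac1{12}|(dF)^-|^2,\qquad
2P_{ijk}\overline{P_{jik}}=\frac1{16}|N^0|^2-\frac16|(dF)^-|^2.\label{P}
\end{gather}
\end{prop}

\begin{proof}
Recall that $\delta F=-(\nabla_{e_A}F)(e_A,\cdot)$ and $dF=3\bb(\nabla F)$. By \eqref{nF},
$$(\delta F)_k=-2\ii\,Q_{\bar iik},\qquad(dF)_{\bar ijk}=2\ii\,Q_{\bar ijk},\qquad(dF)_{ijk}=6\ii\,(\bb P)_{ijk}.$$
By the definition of $N$, its only nonzero components, up to conjugation, are
$$N_{ijk}=4\langle u_i,[u_j,u_k]\rangle=4(P_{jki}+P_{kij})=4(3\bb P-P)_{ijk}.$$
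Hence $N^0_{ijk}=-4(P-\bb P)_{ijk}$. Counting conjugates, and the three positions of $\bar i$ in $(dF)^+$, we get
$$|(dF)^+|^2=4\|Q\|^2,\qquad|(dF)^-|^2=12\|\bb P\|^2,\qquad|N^0|^2=16\|P-\bb P\|^2 .$$
This gives the formula for $\|P\|^2$. Skewness in the last two indices gives $P_{ijk}\overline{P_{jki}}=P_{ijk}\overline{P_{kij}}=-P_{ijk}\overline{P_{jik}}$. Thus $3\|\bb P\|^2=\|P\|^2-2P_{ijk}\overline{P_{jik}}$, which completes \eqref{P}.

Let $\Lambda$ be the adjoint of $F\wedge\cdot\,$. The components above show that $\alpha_F(u_k)=-2Q_{\bar iik}=\ii\,(dF)_{\bar iik}$, so $\alpha_F=\Lambda(dF)^+$. As $\Lambda(\alpha_F\wedge F)=(n-1)\alpha_F$, we have the orthogonal splitting $(dF)^+=(dF)_0^++\frac1{n-1}\alpha_F\wedge F$, with $|\alpha_F\wedge F|^2=(n-1)|\alpha_F|^2$. This completes \eqref{Q}.
\end{proof}

\section{Scalar curvature of a plane of metric connections}

In this section, we compute the ordinary scalar curvature $\scal(D)=K(e_A,e_B,e_A,e_B)$ on the plane of connections that contains $\nabla$ and all the $D^t$.

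First let $D=\nabla+S$ be any metric connection, so that each $S_X$ is skew, and put $V=S_{e_A}e_A$. The curvature operators of $D$ and $\nabla$ on the pair $(e_A,e_B)$ differ by
$$(\nabla_{e_A}S)_{e_B}-(\nabla_{e_B}S)_{e_A}+[S_{e_A},S_{e_B}].$$
Apply this to $e_B$ and pair with $e_A$. By skewness, each derivative term contributes $\dv V$, and we obtain
\begin{equation}\label{scal}
\scal(D)=s+2\dv V-|V|^2+\langle S_{e_A}e_B,S_{e_B}e_A\rangle .
\end{equation}

Now give the middle term of \eqref{Dt} a coefficient of its own. For $x,t\in\mathbb R$, define $D^{x,t}=\nabla+S$ by
$$S(X,Y,Z)=\langle S_XY,Z\rangle=-\frac x2\langle J(\nabla_XJ)Y,Z\rangle+\frac t4\,[G(Y,Z,X)-G(Z,Y,X)].$$
Then $D^{0,0}=\nabla$ and $D^{1,t}=D^t$. The first term of $S$ equals $\frac x2(\nabla_XF)(Y,JZ)$, and
$$G(Y,Z,X)=(\nabla_{JY}F)(Z,X)-(\nabla_YF)(Z,JX).$$
By \eqref{nF}, the only nonzero components of $G$ are $G_{\bar ijk}=4Q_{\bar ijk}$ and their conjugates. Hence all the components of $S$ are, up to conjugation,
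\begin{equation}\label{table}
S_{ijk}=-xP_{ijk},\qquad S_{\bar ijk}=-xQ_{\bar ijk},\qquad S_{j\bar ik}=-tQ_{\bar ijk},\qquad S_{jk\bar i}=tQ_{\bar ijk}.
\end{equation}
In particular $D^{x,t}$ is metric, and
\begin{equation}\label{off}
\langle D^{x,t}_Xu_j,u_k\rangle=(1-x)\langle\nabla_Xu_j,u_k\rangle .
\end{equation}

\begin{prop}\label{plane}
For all $x,t\in\mathbb R$,
\begin{align}
\scal(D^{x,t})={}&s+x^2\Big[\frac1{16}|N^0|^2-\frac16|(dF)^-|^2\Big]+\frac{2xt-t^2}2|(dF)^+|^2\notag\\
&-\frac{(x+t)^2}4|\alpha_F|^2-(x+t)\,\delta\alpha_F.\label{poly}
\end{align}
\end{prop}

\begin{proof}
By \eqref{table} and \eqref{Q},
$$\langle V,u_k\rangle=S_{\bar iik}+S_{i\bar ik}=-(x+t)Q_{\bar iik}=\frac{x+t}2\,\alpha_F(u_k).$$
So $2\dv V-|V|^2$ is the second line of \eqref{poly}. The last term of \eqref{scal} is $S_{abc}\overline{S_{bac}}$. The four kinds of components in \eqref{table} contribute to it, in order,
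$$x^2P_{ijk}\overline{P_{jik}},\qquad xt\|Q\|^2,\qquad xt\|Q\|^2,\qquad-t^2\|Q\|^2 .$$
These numbers are real, so the conjugate components contribute the same again. Proposition \ref{dict} now gives the first line of \eqref{poly}.
\end{proof}

\begin{rem}\label{credit1}
Formula \eqref{scal} is standard for connections with torsion; compare \cite[Lemma 2.5]{PS}. For the Chern connection, this contraction is how $s_2(1)$ is found in \cite[Proposition 2.2]{LeU} and, in the integrable case, in \cite{Ang}. K. Niedzia\l omski \cite{Nie} applied it to the minimal connection of a $G$-structure, here $D^0$, and deduced the formula for $s-s_J$ with the help of a further curvature identity. On Hermitian manifolds, the plane of connections and its point $J^{-1}\circ\nabla\circ J$ were studied by Q. Zhao and F. Zheng \cite{ZZ}. For conjugation of connections by $J$, see also \cite{ES}.
\end{rem}

\section{Scalar curvatures of the canonical Hermitian connections}

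In this section, we evaluate \eqref{poly} at $(1,t)$ and at $(2,0)$, and obtain Theorem \ref{main}.

By \eqref{off}, $D^t$ preserves types, so $K^t$ vanishes when its first two arguments have the same type. It is also skew in each pair of arguments. Hence
\begin{equation}\label{val1}
\scal(D^{1,t})=K^t_{\bar iji\bar j}+K^t_{j\bar i\bar ji}=2s_2(t).
\end{equation}
Next, $D^{2,0}_XY=\nabla_XY-J(\nabla_XJ)Y=J^{-1}\nabla_X(JY)$, so $D^{2,0}$ has curvature tensor $R(JX,JY,Z,W)$. The pair symmetry and the first Bianchi identity of $R$ give
\begin{equation}\label{val2}
\scal(D^{2,0})=s_J=2(R_{\bar iji\bar j}-R_{\bar i\bar jij})=2R_{\bar iij\bar j}.
\end{equation}
It remains to compare the last expression with $s_1(t)$.

\begin{prop}\label{trace}
For all $t\in\mathbb R$,
\begin{equation}\label{first}
s_1(t)=\frac12\scal(D^{2,0})+\|Q\|^2-\|P\|^2+\frac t2\big(|\alpha_F|^2+\delta\alpha_F\big).
\end{equation}
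\end{prop}

\begin{proof}
Let $D=D^{x,t}$, with curvature $K^{x,t}$, and consider the purely imaginary local $1$-form $\eta_t(X)=\langle D_Xu_i,u_{\bar i}\rangle$. By \eqref{table}, it does not depend on $x$. Since $D$ is metric,
$$d\eta_t(u_j,u_{\bar j})=K^{x,t}_{\bar iij\bar j}+\sum_{i,j}\big(|D_{u_{\bar j}}u_i|^2-|D_{u_j}u_i|^2\big),$$
where $|Y|^2=\langle Y,\overline Y\rangle$. The $(1,0)$-parts of these vectors cancel in the sum, because $\langle D_{u_{\bar j}}u_i,u_{\bar k}\rangle$ is the conjugate of $-\langle D_{u_j}u_k,u_{\bar i}\rangle$. The $(0,1)$-parts are given by \eqref{off}. Thus
\begin{equation}\label{deta}
d\eta_t(u_j,u_{\bar j})=K^{x,t}_{\bar iij\bar j}+(1-x)^2\big(\|Q\|^2-\|P\|^2\big).
\end{equation}
By \eqref{table} and \eqref{Q}, $(\eta_t-\eta_0)(u_k)=tQ_{\bar iki}=\frac t2\alpha_F(u_k)=-\frac t2\ii\,\delta F(u_k)$. Hence $\eta_t-\eta_0=-\frac t2\ii\,\delta F$, both sides being purely imaginary. Subtract \eqref{deta} at $(0,0)$ from \eqref{deta} at $(1,t)$, and use \eqref{contr}:
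$$\frac t2\langle d\delta F,F\rangle=s_1(t)-R_{\bar iij\bar j}-\|Q\|^2+\|P\|^2 .$$
Finally, $\alpha_F=-\delta F\circ J$, and the vector $(\nabla_{e_A}J)e_A$ is dual to $-\delta F$. Therefore
$$\delta\alpha_F=(\nabla_{e_A}\delta F)(Je_A)+\delta F\big((\nabla_{e_A}J)e_A\big)=\langle d\delta F,F\rangle-|\alpha_F|^2 .$$
The last two displays and \eqref{val2} give \eqref{first}.
\end{proof}

\begin{thm}\label{final}
The identities \eqref{s1} and \eqref{s2} hold on every almost Hermitian manifold of real dimension $2n\geq4$, for every $t\in\mathbb R$.
\end{thm}

\begin{proof}
By \eqref{val1}, formula \eqref{poly} at $x=1$ reads
$$s_2(t)=\frac s2-\frac1{12}|(dF)^-|^2+\frac1{32}|N^0|^2-\frac{t^2-2t}4|(dF)^+|^2-\frac{(t+1)^2}8|\alpha_F|^2-\frac{t+1}2\,\delta\alpha_F .$$
At $(x,t)=(2,0)$ it reads
$$\frac12\scal(D^{2,0})=\frac s2-\frac13|(dF)^-|^2+\frac18|N^0|^2-\frac12|\alpha_F|^2-\delta\alpha_F .$$
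Insert this in \eqref{first}, along with the values of $\|P\|^2$ and $\|Q\|^2$ from Proposition \ref{dict}:
$$s_1(t)=\frac s2-\frac5{12}|(dF)^-|^2+\frac1{16}|N^0|^2+\frac14|(dF)^+|^2+\frac{t-1}2|\alpha_F|^2+\frac{t-2}2\,\delta\alpha_F .$$
Splitting $|(dF)^+|^2$ as in \eqref{Q} gives \eqref{s1} and \eqref{s2}.
\end{proof}

\begin{rem}\label{credit2}
Proposition \ref{trace} is the trace of two known formulas for the first Chern form: its expression through $R$ and $\nabla J$ at $t=0$, and its variation $\frac t2d\delta F$ along the Gauduchon line. See \cite{Gau2} and \cite[(3.18), (4.17)]{FZ}. This ingredient is common to the proof of Fu and Zhou and to the present one.
\end{rem}

\section{An application}

In this section, we note that the same formulas determine both traces of $K^{x,t}$ on the whole plane. For related comparisons in the integrable case, see \cite{LY,WY}.

\begin{cor}
On every almost Hermitian manifold of real dimension $2n\geq4$, and for all $x,t\in\mathbb R$,
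\begin{align*}
K^{x,t}_{\bar iij\bar j}&=s_1(t)+(1-x)^2\Big[\frac1{16}|N^0|^2+\frac1{12}|(dF)^-|^2-\frac14|(dF)^+|^2\Big],\\
K^{x,t}_{\bar iji\bar j}&=s_2(t)+(1-x)^2\Big[\frac1{32}|N^0|^2-\frac1{12}|(dF)^-|^2-\frac18|\alpha_F|^2\Big].
\end{align*}
\end{cor}

\begin{proof}
The left side of \eqref{deta} does not depend on $x$, so Proposition \ref{dict} gives the first formula. Since $D^t$ commutes with $J$ and $J(\nabla_XJ)$ anticommutes with $J$, we have $J^{-1}\circ D^{x,t}\circ J=D^{2-x,t}$. Hence $K^{2-x,t}=K^{x,t}(J\cdot,J\cdot,\cdot,\cdot)$, and \eqref{contr} yields
$$4K^{x,t}_{\bar iji\bar j}=\scal(D^{x,t})+\scal(D^{2-x,t}).$$
The right side equals $2\scal(D^{1,t})+2(1-x)^2q$, where $q$ is the coefficient of $x^2$ in \eqref{poly}. With \eqref{val1}, this is the second formula.
\end{proof}

\end{document}
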